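\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Tcal}{\mathscr{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Small arithmetic derivatives through the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 11J97; Secondary: 11A25, 11D75}
\keywords{Arithmetic derivative, $abc$ Conjecture, pigeonhole principle}

\begin{abstract}
Pasten proved that his Small Derivatives Conjecture and the $abc$ Conjecture imply each other, for suitable exponents. We give a short elementary proof of this theorem. The harder implication follows from one application of the pigeonhole principle, in a box whose shape prevents the arithmetic Wronskian from vanishing. The argument also doubles the power saving. In particular, the Masser--Oesterl\'e Conjecture gives small derivatives for every exponent above $1/2$, where the earlier threshold was $3/4$.
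\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Differentiating the equation $a+b=c$}
For polynomials, the $abc$ inequality is proved by differentiating $a+b=c$ and examining a Wronskian. Following a suggestion of Pheidas, Pasten \cite{Pasten} carried this method over to the integers, using maps which obey the Leibniz rule and are additive on the one equation under study. Let us recall his construction.

By a \emph{triple} we mean coprime positive integers $(a,b,c)$ with $a+b=c$. A \emph{derivation} for the triple is a vector of integers $\psi=(\psi_p)$ indexed by the primes $p\mid abc$. (In the notation of \cite{Pasten}, $\psi_p=\psi(\xi_p)$, and $\psi(\xi_p)=0$ for $p\nmid abc$.) Its norm is $\|\psi\|=\max_p|\psi_p|$, and the \emph{arithmetic derivative} of $n\in\{a,b,c\}$ is the integer
\begin{equation}\label{EqnDef}
\dd^\psi n=n\sum_{p\mid n}\frac{v_p(n)}{p}\,\psi_p ,
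\end{equation}
where $v_p$ is the $p$-adic valuation. The derivations with $\dd^\psi a+\dd^\psi b=\dd^\psi c$ form a group $\Tcal(a,b)$. One calls $a,b$ \emph{$\psi$-independent} if the Wronskian
$$
W^\psi(a,b)=a\,\dd^\psi b-b\,\dd^\psi a
$$
does not vanish.

\subsection{The two conjectures}
We call a triple \emph{exceptional} if its entries are, in some order, $1$, $N$ and $q$ with $q$ prime. The following is Conjecture 3.9 in \cite{Pasten}.

\begin{conjecture}[Pasten's Small Derivatives Conjecture]\label{ConjSDC}
For some exponent $0<\eta<1$, all but finitely many non-exceptional triples admit $\psi\in\Tcal(a,b)$ with $W^\psi(a,b)\neq0$ and $\|\psi\|<c^\eta$.
\end{conjecture}

As usual, $\rad(n)$ denotes the product of the distinct primes dividing $n$.

\begin{conjecture}[Oesterl\'e's $abc$ Conjecture]\label{Conjabc}
For some exponent $M>1$, all but finitely many triples satisfy $c<\rad(abc)^M$.
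\end{conjecture}

Since $\rad(abc)\ge2$, the finitely many exceptions disappear on enlarging $M$, and the conjecture is stated without them in \cite{Pasten}. When a particular $M$ is named we allow them. This is the sense in which the proof of \cite[Lemma 4.1]{Pasten} yields its exponent, and the convention is made explicit in \cite[Section 4]{LM}. The Masser--Oesterl\'e $abc$ Conjecture amounts to the assertion that every $M>1$ is admissible.

\subsection{Main results}
Our purpose is to give a simple proof of the following.

\begin{theorem}[Equivalence of the conjectures]\label{ThmMain}\leavevmode
\begin{itemize}
\item[(i)] Conjecture \ref{ConjSDC} with exponent $\eta$ implies Conjecture \ref{Conjabc} with every exponent $M>1/(1-\eta)$.
\item[(ii)] Conjecture \ref{Conjabc} with an exponent $1<M<2$ implies Conjecture \ref{ConjSDC} with every exponent $\eta$ in the range
$$
1-\frac{2-M}{2M}<\eta<1.
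$$
\end{itemize}
\end{theorem}

The main result of \cite{Pasten} (Lemma 4.1 and Theorem 4.5 there) is this statement with the smaller saving $(2-M)/(4M)$ in (ii), so it is contained in Theorem \ref{ThmMain}.

The substance lies in (ii), which we deduce from an unconditional existence result, Theorem \ref{ThmBox}. The idea is as follows. If the Wronskian vanishes, then $p$ divides $v_p(abc)\psi_p$ for every $p$. We therefore look only at derivations with $|v_p(abc)\psi_p|<p$ at all primes except two, namely $2$ and a prime factor of one of the odd entries. Every non-zero element of $\Tcal(a,b)$ of this kind has non-zero Wronskian, and the pigeonhole principle provides a small one. The only result we quote is the elementary bound $O_\epsilon(n^\epsilon)$ for the number of divisors of $n$.

\subsection{Remarks on earlier work}
Pasten's proof of the harder implication starts from the Bombieri--Vaaler form of Siegel's lemma \cite{BV}, which rests on Minkowski's second theorem and bounds the product of the norms of a maximal linearly independent family in $\Tcal(a,b)$. He compares this with a lower bound for such products in the subgroup where the Wronskian vanishes \cite[Lemma 4.4]{Pasten}. The lower bound requires a determinant argument matching derivations with primes, and a division of the triples into three types, for which Mih\u{a}ilescu's theorem \cite{Mihailescu} is invoked. We construct a single derivation, and none of these steps is needed.

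Several ingredients are nevertheless taken from \cite{Pasten}. The divisibility $p\mid v_p(abc)\psi_p$ appears in the proof of Lemma 4.4 there, and the use of the divisor bound to absorb the valuations appears in Lemma 4.3. The proof of (i) is also Pasten's, modelled on Snyder's proof of the Mason--Stothers theorem \cite{Snyder}. It was already short, and we include it for completeness. Solving a linear equation by pigeonhole is the classical method of Thue and Siegel. Our contribution is the choice of a box in which independence is automatic.

More recently, Laniewski and M\"uller \cite{LM} determined the values taken by the Wronskian on $\Tcal(a,b)$ and sharpened the inequality behind (i). For the converse they rely on Pasten's theorem, of which we know no other proof in the literature.

\section{Derivations with non-zero Wronskian}

\subsection{Notation}
Given a triple $(a,b,c)$, the letter $p$ runs over the primes dividing $abc$, and we write
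$$
e_p=v_p(abc),\qquad R=\rad(abc)=\prod_p p,\qquad D=\prod_p(1+e_p).
$$
Thus $D$ is the number of divisors of $abc$, and expanding the product gives
\begin{equation}\label{EqnD}
\prod_p e_p\le D\qquad\text{and}\qquad\sum_p e_p\le D-1.
\end{equation}
The entries $a,b,c$ are pairwise coprime, so each $p$ divides exactly one entry $n$, and then $v_p(n)=e_p$. One entry is even and the other two are odd.

\subsection{A criterion for independence}

\begin{lemma}[Automatic independence]\label{LemmaIndep}
Let $q$ be a prime dividing one of the odd entries of a triple $(a,b,c)$. If $\psi\in\Tcal(a,b)$ is non-zero and $|\psi_p|<p/e_p$ for all $p\ne2,q$, then $W^\psi(a,b)\neq0$.
\end{lemma}

\begin{proof}
Suppose that $a\,\dd^\psi b=b\,\dd^\psi a$. As $a$ and $b$ are coprime, there is $k\in\Z$ with $\dd^\psi a=ka$ and $\dd^\psi b=kb$, and additivity gives $\dd^\psi c=kc$. By \eqref{EqnDef},
\begin{equation}\label{EqnDep}
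\sum_{p\mid a}\frac{e_p\psi_p}{p}=\sum_{p\mid b}\frac{e_p\psi_p}{p}=\sum_{p\mid c}\frac{e_p\psi_p}{p}=k.
\end{equation}
A sum of fractions with distinct prime denominators is an integer only if each fraction is an integer. Hence $p\mid e_p\psi_p$ for all $p$, and the hypothesis forces $\psi_p=0$ for $p\neq2,q$. Since $2$ and $q$ divide different entries, the three sums in \eqref{EqnDep} are, in some order, $e_2\psi_2/2$, $e_q\psi_q/q$ and $0$. They are equal, so $\psi_2=\psi_q=0$. This contradicts $\psi\neq0$.
\end{proof}

\subsection{Counting in a box}

\begin{theorem}[Existence of small derivations with non-zero Wronskian]\label{ThmBox}
Let $q$ be a prime dividing one of the odd entries of a triple $(a,b,c)$. There is $\psi\in\Tcal(a,b)$ with $W^\psi(a,b)\ne0$ and
$$
\|\psi\|<H:=D^2\max\left\{\sqrt{c},\ \frac{cq}{R}\right\}.
$$
\end{theorem}

\begin{proof}
Let $B$ be the set of derivations $\psi$ such that
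$$
0\le\psi_p<H\quad\text{for all }p,\qquad\text{and}\qquad\psi_p<p/e_p\quad\text{for }p\neq2,q.
$$
For real $t>0$, the interval $[0,t)$ contains at least $\max\{1,t\}$ integers. If $p/e_p\ge H$ for some $p\ne2,q$, then three of the coordinates range over all the integers in $[0,H)$, so $\#B\ge H^3\ge DcH/2$. If there is no such $p$, then \eqref{EqnD} gives the same lower bound:
$$
\#B\ge H^2\prod_{p\neq2,q}\frac{p}{e_p}\ge\frac{H^2R}{2qD}\ge\frac{DcH}{2}.
$$

Now consider the linear form $L(\psi)=\dd^\psi a+\dd^\psi b-\dd^\psi c$. The coefficient of $\psi_p$ is an integer of absolute value at most $ce_p/2$. By \eqref{EqnD}, the values of $L$ on $B$ are integers lying in an interval of length $(D-1)cH/2$. As $cH>2$, their number is at most
$$
\frac{(D-1)cH}{2}+1<\frac{DcH}{2}\le\#B.
$$
So $L$ takes the same value at two distinct points of $B$. Their difference $\psi$ is a non-zero element of $\Tcal(a,b)$ with $\|\psi\|<H$ and $|\psi_p|<p/e_p$ for $p\neq2,q$. Lemma \ref{LemmaIndep} gives $W^\psi(a,b)\ne0$.
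\end{proof}

\section{The equivalence with the $abc$ Conjecture}

\subsection{Small derivatives give an $abc$ bound}
Here we follow \cite[Theorem 3.3 and Lemma 4.1]{Pasten}.

\begin{proof}[Proof of Theorem \ref{ThmMain}(i)]
Let $M>1/(1-\eta)$. For an exceptional triple with entries $1,N,q$, either $c=q\le R$ or $c=q+1\le2q\le R$. In both cases $c<R^M$.

For all but finitely many of the other triples, there is $\psi\in\Tcal(a,b)$ with $\|\psi\|<c^\eta$ and
$$
W:=a\,\dd^\psi b-b\,\dd^\psi a=a\,\dd^\psi c-c\,\dd^\psi a\neq0.
$$
For each $n\in\{a,b,c\}$ the integer $n/\rad(n)$ divides both $n$ and $\dd^\psi n$, so it divides $W$. By coprimality, $abc/R$ divides $W$. Since $\sum_{p\mid ab}e_p\le\log_2(ab)\le2\log_2c$, we obtain from \eqref{EqnDef} that
$$
\frac{abc}{R}\le|W|\le ab\,\|\psi\|\sum_{p\mid ab}\frac{e_p}{p}\le ab\,c^\eta\log_2c.
$$
Thus $R\ge c^{1-\eta}/\log_2c$, which exceeds $c^{1/M}$ once $c$ is large.
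\end{proof}

\subsection{An $abc$ bound gives small derivatives}
It remains to choose the prime $q$ in Theorem \ref{ThmBox}.

\begin{proof}[Proof of Theorem \ref{ThmMain}(ii)]
Put
$$
\theta=1-\frac{2-M}{2M}=\frac32-\frac1M>\frac12,
$$
and let $\theta<\eta<1$. Consider a non-exceptional triple with $R>c^{1/M}$; by hypothesis, this inequality excludes only finitely many triples. Let $m$ be the product of the two odd entries. We have $m>1$ because $(1,1,2)$ is exceptional. Let $q$ be the least prime factor of $m$.

If $m$ has another prime factor, then $q^2\le R$ and
\begin{equation}\label{EqnTwoPrimes}
\frac{cq}{R}\le\frac{c}{\sqrt R}<c^{1-1/(2M)}<c^\theta.
\end{equation}
Otherwise the odd entries are $1$ and $q^s$, where $s\ge2$ because the triple is not exceptional. Then $q^2\le c$ and
$$
\frac{cq}{R}\le\frac{c^{3/2}}{R}<c^\theta.
$$
In either case, Theorem \ref{ThmBox} provides $\psi\in\Tcal(a,b)$ with $W^\psi(a,b)\ne0$ and $\|\psi\|<D^2c^\theta$. For every $\epsilon>0$ the number of divisors of a positive integer $n$ is $O_\epsilon(n^\epsilon)$, see \cite[Theorem 315]{HW}. Since $abc<c^3$, it follows that $D^2<c^{\eta-\theta}$ once $c$ is large, and then $\|\psi\|<c^\eta$.
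\end{proof}

Letting $M$ tend to $1$, we recover \cite[Corollary 4.6]{Pasten} with a wider range of exponents.

\begin{corollary}\label{CoroEquiv}
Under the Masser--Oesterl\'e $abc$ Conjecture, Conjecture \ref{ConjSDC} holds with every exponent $1/2<\eta<1$. Under Conjecture \ref{ConjSDC}, there is $M$ such that every triple satisfies $c<\rad(abc)^M$.
\end{corollary}

\subsection{Examples}
We end with two families of triples that shed light on the exponents. They are not needed for the results above.

\begin{example}
If $a,b>1$, then $m$ has at least two prime factors, so \eqref{EqnTwoPrimes} applies. That estimate does not use $M<2$. Hence Conjecture \ref{Conjabc} with an arbitrary exponent $M>1$ gives the conclusion of Conjecture \ref{ConjSDC} for all but finitely many such triples, whenever $1-1/(2M)<\eta<1$.
\end{example}

\begin{example}
Suppose that $q$ and $\ell=(q^2+1)/2$ are both prime, as happens for $q=3,5,11,19$. The triple $(1,q^2,2\ell)$ is not exceptional, and $\Tcal(1,q^2)$ is defined by
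$$
2q\,\psi_q=\ell\,\psi_2+2\,\psi_\ell.
$$
Let $\psi$ be a non-zero solution. If $\psi_2=0$, then $\psi_\ell=q\psi_q\neq0$ and $\|\psi\|\ge q$. If $\psi_2\ne0$, then $\ell\le(2q+2)\|\psi\|$. In both cases $\|\psi\|>(q-1)/4$, while $c=q^2+1$. Schinzel's Hypothesis H predicts that there are infinitely many such $q$. If this is so, then Conjecture \ref{ConjSDC} fails for every $\eta<1/2$, and the threshold in Corollary \ref{CoroEquiv} cannot be lowered.
\end{example}

\end{document}
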